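\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Intersective $S_n$ polynomials and the third prime]
{Intersective $S_n$ polynomials and the third prime divisor of $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r(S_n)$ be the least number of irreducible factors of an intersective
polynomial with Galois group $S_n$. It coincides with the normal covering number
of $S_n$. For odd $n$ it has been computed only on a set of density zero, where it
equals a function $g(n)$ of $n$ and its two smallest prime divisors. We show that
$r(S_n)<g(n)$ for every odd $n$ with at least three prime divisors, unless $n$ is
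$15$ times a prime. We replace $g$ by an explicit function which involves the third
prime divisor, and prove that this function is the exact value of $r(S_n)$ on a
set of odd integers of positive lower density.
\end{abstract}
\maketitle

\section{Introduction}

Call a monic polynomial over $\mathbb Z$ \emph{intersective} if it has a root modulo
every positive integer although it has none in $\mathbb Q$. For a finite noncyclic
group $G$, write $r(G)$ for the least number of irreducible factors that such a
polynomial can have when its Galois group is $G$. A \emph{basic set} for $G$ is a
set of proper subgroups, its \emph{components}, whose conjugates cover $G$. The
least size of a basic set is the \emph{normal covering number} $\gamma(G)$, and
$r(G)\ge\gamma(G)$ by \cite[Proposition 2.1]{So}. Bubboloni and Sonn
\cite[Proposition 5.1]{BS} proved that
\begin{equation}\label{rgamma}
r(S_n)=\gamma(S_n)\qquad\text{for all odd } n\ge5 .
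\end{equation}
The restriction on parity has since been removed: Frei, K\"onig and Tinkov\'a
\cite{FKT}, building on Kim and K\"onig \cite{KK}, realised every $S_n$ over
$\mathbb Q$ with cyclic decomposition groups. What remains is to find the common
value, and this paper addresses that problem for odd $n$.

Let $p_1<\dots<p_{\nu(n)}$ be the prime divisors of $n$. For $\nu(n)\ge3$ the main
upper bound in \cite{BS} is
\[
g(n)=\frac n2\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)+2 .
\]
Bubboloni and Praeger \cite{BP} computed $\gamma(S_n)$ for odd $n$ with
$\nu(n)\le2$. Bubboloni, Praeger and Spiga \cite{BPS1} then conjectured that
$\gamma(S_n)=g(n)$ whenever $\nu(n)\ge3$, and proved this for $n=15q$ with $q$ in an
infinite set of primes. A construction of Mar\'oti refuted the conjecture for
certain $n$ with many prime divisors \cite{BS,BPS2}. Eberhard and Mellon
\cite{EM} translated the problem into additive combinatorics, and showed that over
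odd $n$ the ratio $\gamma(S_n)/n$ has upper limit $1/2$ and lower limit between
$1/12$ and $1/6$. The odd degrees for which these papers give the exact value form
a set of density zero.

Our first result shows that, among odd $n$ with $\nu(n)\ge3$, the degrees $15q$ are
the only ones for which $g$ can be right. Put $Q=p_1p_2p_3$, $d_i=p_i-1$ and
\[
m_1=\frac{d_1d_2}2,\qquad m_2=d_1+d_2+d_3,\qquad m=\min\{m_1,m_2\},
\]
and define, with $\phi$ denoting Euler's function,
\[
g_3(n)=\frac n{2Q}\big(\phi(Q)+m+1\big)+\frac72 .
\]

\begin{thmA}
Let $n$ be odd with $\nu(n)\ge3$. Then $r(S_n)\le g_3(n)$. Moreover
$g(n)-g_3(n)\ge \frac{n}{10p_3}-\frac32$, and $g_3(n)<g(n)$ unless $n=15p_3$.
\end{thmA}

The main result is a matching lower bound. The remaining primes enter through
\[
\lambda=\lambda(n)=\sum_{i\ge4}\frac1{p_i}.
\]

\begin{thmB}
There is an absolute constant $c>0$ with the following property. Fix odd primes
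$p_1<p_2<p_3$, and let $n\to\infty$ through the integers whose three smallest prime
divisors are $p_1,p_2,p_3$.
\begin{itemize}
\item[i)] We have $g_3(n)-\lambda n/2-o(n)\le r(S_n)\le g_3(n)$.
\item[ii)] If
\begin{equation}\label{hyp}
\lambda\le c\,\frac{p_3-p_2}{p_3^{\,2}},
\end{equation}
then $r(S_n)=g_3(n)+o(n)$.
\item[iii)] If \eqref{hyp} holds and $m_1<m_2$, then $r(S_n)=g_3(n)$ as soon as $n$
is large enough.
\end{itemize}
\end{thmB}

Condition \eqref{hyp} is automatic when $\nu(n)=3$. The inequality $m_1<m_2$ says
that $(p_1-3)(p_2-3)<2(p_3+1)$, so it is automatic when $p_1\le5$. Consecutive prime
divisors of an integer are usually far apart, and this gives the following.

\begin{corC}
Let $p_1<p_2$ be odd primes. Among the integers $n$ whose two smallest prime
divisors are $p_1$ and $p_2$, those satisfying
\[
r(S_n)=\frac n2\left(\Big(1-\frac1{p_1}\Big)\Big(1-\frac1{p_2}\Big)
\Big(1-\frac1{2p_3}\Big)+\frac1{p_1p_2p_3}\right)+\frac72
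\]
have lower relative density at least $1-O(\log p_1/\log p_2)$, with an absolute
implied constant. In particular the formula holds on a set of odd integers of
positive lower density.
\end{corC}

We do not obtain a formula for all odd $n$, and $g_3$ is not one. The condition
$m_1<m_2$ is necessary in iii) (Remark \ref{necessary}), and ii) is false for
$c>12$ (Remark \ref{sharp}).

As in \cite{EM}, we encode a basic set by a symmetric set of integers and test it
against permutations with four cycles. There are two new ingredients. The first is
a list of the ways in which three primes can divide all the subsums of four cycle
lengths (Section \ref{upper}). The second is a covering inequality for residue
classes modulo $Q$ (Section \ref{inequality}), from which a weighted sum and a
stability argument recover the structure of an optimal basic set (Section
\ref{lower}). Theorem B depends on the classification of finite simple groups
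through Lemma \ref{known}.

\section{Partitions and transitive subgroups}

From now on $n$ is odd and $\nu(n)\ge3$. By \eqref{rgamma} we may work with
$\gamma(S_n)$. The \emph{type} of a permutation is the partition $[x_1,\dots,x_k]$
of $n$ given by its cycle lengths. A type \emph{belongs} to a subgroup if the
subgroup has an element of that type, and is \emph{coprime} if
$\gcd(x_1,\dots,x_k)=1$. Since $n$ is odd, a type belongs to $A_n$ exactly when $k$
is odd. For $0<x<n$, a type belongs to $P_x=S_x\times S_{n-x}$ exactly when $x$ is a
sum of some of its terms. We identify $P_x$ with its conjugate $P_{n-x}$.

\begin{lem}\label{known}
Let $n$ be sufficiently large and not a prime power.
\begin{itemize}
\item[i)] {\rm(\cite[Theorem 1.1]{GMPS})} If $[x,n-x]$ belongs to a primitive group
not containing $A_n$, then $x\in\{1,n-1\}$ or $\gcd(x,n)\ge\sqrt n$.
\item[ii)] {\rm(\cite[Lemma 3.2]{EM}, based on \cite{GMPS})} Altogether $O(n)$
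coprime types with four terms belong to primitive groups of degree $n$ not
containing $A_n$.
\item[iii)] {\rm(See the proof of \cite[Lemma 3.1]{EM})} If $[x_1,\dots,x_k]$ belongs
to the imprimitive group $S_b\wr S_{n/b}$, then $\{1,\dots,k\}$ can be partitioned
into cells $J$ such that $e_J=\frac1b\sum_{j\in J}x_j$ is an integer dividing $x_j$
for all $j\in J$.
\end{itemize}
\end{lem}

In iii), a cell consists of the cycles which meet the same $e_J$ blocks. If there
is only one cell then $n/b$ divides every term, and if all cells are singletons
then $b$ does. So a coprime type has a cell with $2\le|J|<k$.

A \emph{quadruple} is an ordered list $(x_1,x_2,x_3,x_4)$ of positive integers with
sum $n$. Its seven \emph{cuts} are
\[
x_1,\quad x_2,\quad x_3,\quad x_4,\quad x_1+x_2,\quad x_1+x_3,\quad x_2+x_3 .
\]
Up to $x\mapsto n-x$, these are all the proper nonempty subsums. We call the last
three the \emph{pairings}. A quadruple is \emph{exceptional} if its type is coprime
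and belongs to a transitive proper subgroup of $S_n$.

\begin{lem}\label{count}
\begin{itemize}
\item[i)] At most $n^{1+o(1)}$ coprime types with three terms belong to imprimitive
groups, and at most $n^{2+o(1)}$ quadruples are exceptional.
\item[ii)] Let $0<x<n$ and $k(x)=(n-x)/\gcd(x,n)$. All but $n^{1+o(1)}$ of the
exceptional quadruples with $x_1=x$ satisfy $k(x)\mid x_2$ and $\gcd(k(x),n)=1$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{known} ii) only imprimitive groups matter. An integer up to $n$ has
$n^{o(1)}$ divisors, so we may fix $b$ and a cell $J$ with $2\le|J|<k$. There are at
most $n/b$ choices for $e_J$. Hence the terms in $J$ can be chosen in at most $n$
ways if $|J|=2$, and in at most $nb$ ways if $|J|=3$. This gives i).

Now fix $x_1=x$. If $1\in J$ then $e_J\mid x$, so $\sum_{j\in J}x_j$ takes
$n^{o(1)}$ values, and each leaves at most $n$ quadruples. If $1\notin J$ and
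$|J|=2$, the terms in $J$ determine the quadruple. If $J=\{2,3,4\}$ then
$b\mid\gcd(x,n)$, so $k(x)$ divides $e_J$ and therefore $x_2,x_3,x_4$. In that case
a prime dividing both $k(x)$ and $n$ would divide all four terms.
\end{proof}

A \emph{class} is a residue class modulo $Q$, written as a triple of residues modulo
$p_1,p_2,p_3$. It is a \emph{unit}, \emph{simple} or \emph{double} class according
as none, one or two of its coordinates vanish. There are $\phi(Q)$ unit classes and
$m_2$ double classes. The letters $s,t,u$ always denote nonzero residues modulo
$p_1,p_2,p_3$ respectively.

\section{The upper bound $g_3$}\label{upper}

\begin{prop}\label{patterns}
Take a quadruple such that none of $p_1,p_2,p_3$ divides all its terms, and such
that no cut lies in a unit class or in the zero class. Then, after reordering the
terms and renaming $p_1,p_2,p_3$ as $\ell_1,\ell_2,\ell_3$ in some order,
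\begin{equation}\label{shape}
(x_1,x_2,x_3,x_4)\equiv
\begin{cases}
(0,0,a_1,-a_1)&\pmod{\ell_1},\\
(a_2,-a_2,0,0)&\pmod{\ell_2},\\
(a_3,a_3,-a_3,-a_3)&\pmod{\ell_3},
\end{cases}
\end{equation}
with $\ell_i\nmid a_i$. In particular one cut lies in a double class, and for some
$s,t$ two cuts lie in the classes $(s,t,0)$ and $\pm(s,-t,0)$.
\end{prop}

\begin{proof}
Let $\ell\in\{p_1,p_2,p_3\}$ divide at least two cuts. If $\ell$ divides a term and
a pairing, then it divides two terms. If it divides two terms, the other two are
nonzero and opposite modulo $\ell$, so $\ell$ divides exactly these two terms and
the corresponding pairing. We then call $\ell$ an \emph{edge}, joining the two
terms. If $\ell$ divides no term, then it divides exactly two pairings, because
$(x_1+x_2)+(x_1+x_3)-(x_2+x_3)=2x_1$ and $\ell$ is odd. Thus a prime which is not an
edge divides at most one term, and if it divides a term it divides no pairing.

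Every cut is divisible by one of the three primes. As there are four terms, there
is an edge. If there were only one, each of the other primes would divide a term,
and two pairings would be left over. If there were three, they would correspond to
three different pairings, so they would form a triangle or a star. A triangle
misses a term, and the centre of a star lies in the zero class.

So there are exactly two edges. The remaining prime $\ell_3$ must divide a pairing,
and so divides no term. The edges are therefore disjoint, say $\ell_1\mid x_1,x_2$
and $\ell_2\mid x_3,x_4$, and $\ell_3$ divides $x_1+x_3$ and $x_2+x_3$. This is
\eqref{shape}.

The cut $x_1+x_2$ lies in a double class. The pairs $\{x_1,x_2\}$, $\{x_3,x_4\}$ and
$\{x_1+x_3,x_2+x_3\}$ consist of multiples of $\ell_1$, $\ell_2$ and $\ell_3$
respectively. In each pair the two members are equal and nonzero modulo one of the
other two primes, and opposite and nonzero modulo the last. The pair divisible by
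$p_3$ is the one required.
\end{proof}

Represent $s$ and $t$ by integers of least absolute value. Let $Z_1$ be the set of
the $m_1$ classes $(s,t,0)$ with $st>0$, and let $Z_2$ be the set of the $m_2$ double
classes. Both sets are closed under negation. For $j=1,2$ let $\delta_j$ consist of
\begin{itemize}
\item $A_n$ and the three groups $S_{p_i}\wr S_{n/p_i}$ with $i\le3$;
\item the groups $P_x$ with $0<x<n/2$ such that the class of $x$ is a unit class, is
zero, or is in $Z_j$.
\end{itemize}
Then $|\delta_j|=\frac12\big(\frac nQ(\phi(Q)+m_j+1)-1\big)+4$, so the smaller of
$\delta_1$ and $\delta_2$ has size $g_3(n)$.

\begin{proof}[Proof of Theorem A]
We show that $\delta_j$ is a basic set. Consider a type with $k$ terms. If $k$ is
odd it belongs to $A_n$, and if $p_i$ divides all its terms it belongs to
$S_{p_i}\wr S_{n/p_i}$ \cite[Corollary 5.5]{BS}. So let $k$ be even, and suppose that
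for each $i\le3$ some term is prime to $p_i$. If $k=2$, both terms lie in unit
classes. If $k\ge4$, select three terms which include one prime to $p_i$ for each
$i\le3$, and add up the others. The cuts of the resulting quadruple are subsums of
the type. Exactly one of $(s,t,0)$ and $(s,-t,0)$ is in $Z_1$, so Proposition
\ref{patterns} provides a cut $x$ with $P_x\in\delta_j$.

Finally, $g(n)=\frac n{2Q}(\phi(Q)+2m_1)+2$, and hence
\[
g(n)-g_3(n)\ge\frac n{2Q}(m_1-1)-\frac32\ge\frac n{10p_3}-\frac32 .
\]
Here $(m_1-1)/(p_1p_2)$ increases with $p_1$ and $p_2$, and equals $1/5$ at $(3,5)$.
The right side is positive unless $n=15p_3$.
\end{proof}

\begin{rem}
For $n=231$, the set $\delta_1$ consists of four transitive groups, the sixty $P_x$
with $x$ prime to $n$, and $P_{11},P_{22},P_{110}$. So $\gamma(S_{231})\le67$,
whereas $g(231)=68$. This disagrees with the report in \cite{BPS1} that the
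conjecture was confirmed by computer in the first several hundred degrees.
\end{rem}

\begin{rem}\label{necessary}
The component $P_{p_1p_2}$ can be deleted from $\delta_2$. Indeed, suppose that
$x_1+x_2=p_1p_2$ in \eqref{shape}. Then $\ell_3=p_3$, and $x_1-x_2$ is an odd multiple
of $\ell_1p_3>p_1p_2$, which is impossible. The same applies to $x_3+x_4$. Thus
$\gamma(S_n)<g_3(n)$ whenever $m_1\ge m_2$.
\end{rem}

\section{A covering inequality}\label{inequality}

In this section and the next, $p_1,p_2,p_3$ are fixed and $n$ is large. The terms
$o(1)$ may depend on $Q$, but the constants in $O(\cdot)$ are absolute.

Fix a basic set $\delta$ of size $\gamma(S_n)$ whose components are maximal
subgroups. Let $\tau$ be the number of its transitive components, and put
\[
X=\{x:0<x<n,\ P_x\notin\delta\}.
\]
Then $X=n-X$, and a coprime quadruple whose seven cuts lie in $X$ is exceptional.
For a class $K$, let $f(K)$ be the proportion of the $n/Q$ integers of $K\cap[1,n]$
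which are not in $X$. We have $f(-K)=f(K)$ and
\begin{equation}\label{size}
\gamma(S_n)=\frac n{2Q}\sum_Kf(K)-\frac12+\tau .
\end{equation}
Call $K$ \emph{occupied} if it contains some $x\in X$ with $\gcd(x,n)\le\sqrt n$.
Only $n^{1/2+o(1)}$ integers in $[1,n]$ fail this inequality, so $f(K)=1-o(1)$ when
$K$ is not occupied.

A \emph{configuration} is a list of classes $(K_1,K_2,K_3,K_4)$ with sum zero, such
that none of the three coordinates vanishes on all four. Its seven cuts are defined
as for quadruples, and are counted with multiplicity. Reordering a configuration
permutes its cuts up to sign.

\begin{lem}\label{main}
Let $(K_1,K_2,K_3,K_4)$ be a configuration, and let $\Sigma$ be the sum of $f$ over
its six cuts other than $K_1$.
\begin{itemize}
\item[i)] If $K_1$ is occupied, then $\Sigma\ge1-2\lambda-o(1)$.
\item[ii)] If $K_1$ meets $X$, then $\Sigma\ge\frac14-\lambda-o(1)$.
\end{itemize}
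\end{lem}

\begin{proof}
Let $x\in K_1\cap X$ and $N=n-x$. In case i) choose $x$ with $\gcd(x,n)\le\sqrt n$,
and put $\rho=1$. Then $(0,N)$ contains fewer than $\sqrt n$ multiples of $k(x)$. In
case ii) we may assume that $x<n/2$, after negating the configuration if necessary.
Then $k(x)\ge2$, and we put $\rho=\frac12$.

Call $y\in K_2\cap(0,N)$ \emph{good} if no $p_i$ with $i\ge4$ divides $y$, and at
most $\sqrt n$ exceptional quadruples begin with $x,y$. The first condition excludes
at most $\lambda n/Q$ values. By Lemma \ref{count} ii), the second excludes $o(n)$
values, together with some multiples of $k(x)$ if $k(x)$ is prime to $Q$. So for
every $Y\le N$, the number of good elements of $K_2\cap(0,Y)$ is at least
$\rho Y/Q-(\lambda+o(1))n/Q$.

Let $y$ be the least good element with $y\in X$ and $x+y\in X$, and put $y=N$ if
there is none. For every good $y'<y$, one of $y'$ and $x+y'$ is outside $X$. For
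$z\in K_3\cap(0,N-y)$ and $w=N-y-z$, the quadruple $(x,y,z,w)$ is coprime. So for all
but $\sqrt n$ of these $z$, one of $z$, $w$, $y+z$, $x+z$ is outside $X$. Write
$F(K;a,b)$ for the number of integers of $K\cap(a,b)$ outside $X$. The two counts
give
\begin{equation}\label{half}
\sum_{K=K_2,K_3,K_4,K_2+K_3}\!\!\!F(K;0,N)
+\sum_{K=K_1+K_2,K_1+K_3}\!\!\!F(K;x,n)
\ \ge\ \frac{\rho N}Q-(\lambda+o(1))\frac nQ .
\end{equation}
The left side is at most $\Sigma n/Q$, which proves ii).

In case i), apply \eqref{half} also to $n-x$ and the negated configuration. By the
symmetry of $X$,
\[
F(-K;0,x)=F(K;N,n)\qquad\text{and}\qquad F(-K;N,n)=F(K;0,x).
\]
Thus, for each of the six cuts, the two inequalities count integers in disjoint
intervals. Adding them gives $\Sigma n/Q\ge(1-2\lambda-o(1))n/Q$.
\end{proof}

Fix $\eps=2\lambda+o(1)$ such that $\Sigma\ge1-\eps$ in Lemma \ref{main} i), and such
that $f(K)\ge1-\eps/2$ for every unoccupied class. We shall use the following
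configurations, where $v$ is a residue modulo $p_3$ other than $0,\pm u$.
\[
\setlength{\arraycolsep}{3pt}
\mbox{\scriptsize$
\begin{array}{c|cccc|ccc}
&K_1&K_2&K_3&K_4&K_1+K_2&K_1+K_3&K_2+K_3\\ \hline
I_0&(0,0,0)&(0,t,u)&(s,0,-u)&(-s,-t,0)&(0,t,u)&(s,0,-u)&(s,t,0)\\
I_1&(s,0,u)&(s,0,-u)&(-s,t,0)&(-s,-t,0)&(2s,0,0)&(0,t,u)&(0,t,-u)\\
I_2&(s,t,0)&(-s,t,0)&(0,-t,u)&(0,-t,-u)&(0,2t,0)&(s,0,u)&(-s,0,u)\\
I_3&(0,t,u)&(0,-t,u)&(s,0,-u)&(-s,0,-u)&(0,0,2u)&(s,t,0)&(s,-t,0)\\
J_1&(s,t,u)&(0,0,-u)&(0,-t,v)&(-s,0,-v)&(s,t,0)&(s,0,u+v)&(0,-t,v-u)\\
J_2&(s,t,u)&(-s,t,0)&(0,-t,v)&(0,-t,-u-v)&(0,2t,u)&(s,0,u+v)&(-s,0,v)
\end{array}$}
\]

\section{The lower bound}\label{lower}

\subsection{A weighted identity}
Define
\begin{align*}
A(s,t)&=f(s,t,0)+f(s,-t,0),& D_1(s)&=f(2s,0,0),\\
B(s,u)&=f(s,0,u)+f(s,0,-u),& D_2(t)&=f(0,2t,0),\\
C(t,u)&=f(0,t,u)+f(0,t,-u),& D_3(u)&=f(0,0,2u).
\end{align*}
These functions are even in each variable. A bar denotes the mean over all
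$(s,t,u)$, and $B(s,\cdot)$ and $C(t,\cdot)$ are means over $u$. For $i=1,2,3$ put
\[
L_i=A+B+C+D_i-1+\eps,
\]
a function of $(s,t,u)$. The sum of $f$ over the seven cuts of $I_i$ is
$A+B+C+D_i$. So $L_i\ge0$, whether or not the first class of $I_i$ is occupied.
Furthermore
\begin{equation}\label{slack}
L_i(s,t,u)\ge\min\{f(s,t,0),f(s,-t,0)\}\qquad(i=1,2).
\end{equation}
Indeed, up to sign, both $(s,t,0)$ and $(s,-t,0)$ occur among the four classes of
$I_1$, and of $I_2$. If one of them, $K$, is occupied, then Lemma \ref{main} i) gives
$L_i\ge f(K)$. If neither is, then $L_i\ge1$.

Since $4\le m\le d_1+d_2+d_3$, the weights
\[
w_3=\min\{d_3,m-3\},\qquad w_i=\frac{(m-w_3)d_i}{d_1+d_2}\quad(i=1,2)
\]
satisfy
\[
0<w_i\le d_i,\qquad w_1+w_2+w_3=m,\qquad w_1+w_2\ge3,\qquad w_3\ge m/4 .
\]
Put $\kappa_B=d_1d_3/2-m$, $\kappa_C=d_2d_3/2-m$ and $\theta=(p_3-p_2)/p_3$. Then
\begin{equation}\label{kappa}
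\kappa_C\ge\kappa_B\ge\frac{d_1(d_3-d_2)}2\ge\max\{d_1,\theta m_1\},
\qquad \kappa_C\ge\frac{d_2d_3}6 .
\end{equation}
For the last inequality, use $m\le2d_2$ and $d_3\ge6$ if $d_1\le4$, and use $m\le3d_3$
and $d_2\ge10$ otherwise. Every term of
\[
\Delta=\sum_{i=1}^3\big(w_i\bar L_i+(d_i-w_i)\bar D_i\big)
+(m_1-m)\bar A+\kappa_B\bar B+\kappa_C\bar C
\]
is nonnegative. Let $\Gamma$ be the sum of $1-f(K)$ over the unit classes. Sorting
the classes by their zero coordinates gives
\begin{align}
\sum_Kf(K)&=\phi(Q)-\Gamma+f(0)+\frac{d_1d_2}2\bar A+\frac{d_1d_3}2\bar B
+\frac{d_2d_3}2\bar C+\sum_{i=1}^3d_i\bar D_i\label{sum1}\\
&=\phi(Q)-\Gamma+f(0)+m(1-\eps)+\Delta .\label{sum2}
\end{align}

Suppose that $x\in X$ is prime to $n$. The type $[x,n-x]$ belongs to no intransitive
component, to no imprimitive group, and not to $A_n$. So $x\in\{1,n-1\}$ by Lemma
\ref{known} i). Writing $h$ for the proportion of unit classes which are occupied, we
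deduce that
\begin{equation}\label{Gamma}
\Gamma\le\phi(Q)\,h\lambda+o(1).
\end{equation}

\begin{lem}\label{zero}
If the zero class is occupied, then $\Delta\ge\frac32(1-\eps)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{main} i) to $I_0$ and average over $u$. For all $s,t$ this gives
$2f(s,\pm t,0)\ge1-\eps-B(s,\cdot)-C(t,\cdot)$. By \eqref{slack}, both $\bar L_1$ and
$\bar L_2$ are at least $\frac12(1-\eps-\bar B-\bar C)$. It remains to note that
$\Delta\ge3\min\{\bar L_1,\bar L_2\}+2\bar B+2\bar C$.
\end{proof}

\begin{proof}[Proof of Theorem B i)]
The upper bound is Theorem A. By Lemma \ref{zero}, $f(0)+\Delta\ge1-\eps$ in every
case. So \eqref{sum2} and \eqref{Gamma} give
\[
\sum_Kf(K)\ge\phi(Q)+m+1-(\phi(Q)+2m+2)\lambda-o(1).
\]
Since $\phi(Q)+2m+2\le d_1d_2p_3+2\le Q$, the lower bound follows from \eqref{size}.
\end{proof}

\subsection{Stability}
For the rest of the section assume \eqref{hyp}, that is $\lambda\le c\theta/p_3$,
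where $c$ is a sufficiently small absolute constant. Then $\eps\le c$ and
$m\eps\le6c+o(1)$.

\begin{lem}\label{small}
The zero class is not occupied, and $\Delta=O(c)$.
\end{lem}

\begin{proof}
Let $(s,t,u)$ be an occupied unit class. Apply Lemma \ref{main} i) to $J_1$ and
$J_2$, add, and average over the $p_3-3\ge\frac23d_3$ values of $v$. Four of the
twelve cuts have the form $(\pm s,0,*)$, and each contributes at most
$\frac34B(s,\cdot)$. The four cuts of the form $(0,-t,*)$ which involve $v$ each
contribute at most $\frac34C(t,\cdot)$. Therefore
\[
A(s,t)+D_3(u/2)+E(s,t,u)\ge2-2\eps,
\]
where $E(s,t,u)=3B(s,\cdot)+3C(t,\cdot)+C(2t,u)$. As $D_3\le1$, both $A(s,t)$ and
$L_3(s,t,u/2)$ are at least $\frac12-E(s,t,u)$. Summing over the occupied unit
classes, and putting $\mu=\min\{\bar A,\bar L_3\}$, we obtain
\[
h\le2(\mu+3\bar B+4\bar C).
\]
On the other hand $w_3+m_1-m\ge m_1/4$, so \eqref{kappa} gives
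$\Delta\ge\frac14m_1\mu+\theta m_1(\bar B+\bar C)$. Hence $\theta m_1h\le8\Delta$.
Since $\phi(Q)=2m_1d_3$, inequality \eqref{Gamma} yields
$\Gamma\le16c\Delta+o(1)$.

By Theorem A and \eqref{size}, $\sum_Kf(K)\le\phi(Q)+m+1+o(1)$. Thus \eqref{sum2}
gives
\[
f(0)+(1-16c)\Delta\le1+7c .
\]
For small $c$, Lemma \ref{zero} now shows that the zero class is not occupied. So
$f(0)=1-o(1)$ and $\Delta=O(c)$.
\end{proof}

\begin{lem}\label{dichotomy}
For all $s,t,u$ we have
\begin{gather}
B(s,\cdot)=O(c),\qquad C(t,u)=O(c),\qquad A(s,t)=\bar A+O(c),\label{BCA}\\
\max\{D_2(t),D_3(u)\}\le1-\bar A+O(c),\label{D}\\
\min\{f(s,t,0),f(s,-t,0)\}=O(c).\label{pair}
\end{gather}
Moreover, either $\bar A=1+O(c)$ or $\bar A=O(c)$.
\end{lem}

\begin{proof}
The estimates for $B$ and $C$ follow from \eqref{kappa} and $\Delta=O(c)$. If
$m\le m_1/2$, the term $(m_1-m)\bar A$ of $\Delta$ shows that
$\sum_{s,t}A(s,t)=O(c)$. Otherwise $w_3\ge d_1d_2/16$. Then for each $(s,t)$ the mean
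of $L_3$ over $u$ is $O(c)$, so that $A(s,t)=1-\bar D_3+O(c)$. In both cases
\eqref{BCA} holds and $\bar A\le1+O(c)$.

Let $i\in\{2,3\}$. For a value $j$ of the $i$th variable, let $L_i[j]$ be the mean of
$L_i$ over the other two variables. Then
\[
\Delta\ge w_i\bar L_i+(d_i-w_i)\bar D_i
=\sum_j\Big(\frac{w_i}{d_i}L_i[j]+\Big(1-\frac{w_i}{d_i}\Big)D_i(j)\Big).
\]
So for each $j$, one of $L_i[j]$ and $D_i(j)$ is $O(c)$. Since
$L_i[j]\ge\bar A+D_i(j)-1-O(c)$, either alternative gives \eqref{D}.

Write $\{K,K'\}=\{(s,t,0),(s,-t,0)\}$ with $f(K')\le f(K)$. Then
$f(K')\le\frac12+O(c)$, so $K'$ is occupied. Apply Lemma \ref{main} i) to $I_2$ with
first class $K'$, and average over $u$. We get
\[
f(K)\ge1-D_2(t)-O(c)\ge\bar A-O(c).
\]
As $f(K)+f(K')=\bar A+O(c)$, this proves \eqref{pair}. If $K$ is also occupied, the
same argument gives $f(K')\ge\bar A-O(c)$, so $\bar A=O(c)$. If it is not, then
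$f(K)=1-o(1)$ and $\bar A=1+O(c)$.
\end{proof}

\subsection{The two cases}

\begin{prop}\label{case1}
If $\bar A=1+O(c)$, then $\gamma(S_n)\ge g_3(n)$.
\end{prop}

\begin{proof}
By \eqref{D}, every value of $D_2$ and $D_3$ is $O(c)$. For given $s,t$, keep the
notation $K,K'$ above, so that $f(K')=O(c)$. By \eqref{BCA}, each of the following
configurations has $\Sigma=O(c)$ for a suitable value of the free parameter:
\begin{itemize}
\item $I_2$ with first class $K$, the parameter being $u$;
\item $I_0$ with $K_2+K_3=K'$, the parameter being $u$;
\item for any unit class $(s,t,u)$, the configuration $J_1$ if $K'=(s,t,0)$ and $J_2$
if $K'=(s,-t,0)$, the parameter being $v$.
\end{itemize}
By Lemma \ref{main} ii), their first classes contain no element of $X$ at all. So
$f=1$ on $m_1$ of the classes $(s,t,0)$, on the zero class and on every unit class.
By \eqref{size}, it is now enough to prove that $\tau\ge4$.

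The configuration $I_0$ just used contains three simple classes $K_2,K_3,K_4$ with
sum zero, on which $f=O(c)$. They consist of multiples of $p_1,p_2,p_3$ respectively.
In the class belonging to $p_i$, a proportion at least $1-1/p_i-\lambda>\frac12$ of
the integers $x$ satisfy $\gcd(x,n)=p_i$, so one of them lies in $X$. By Lemma
\ref{known} i) and iii), the only possible components containing $[x,n-x]$ are
$S_{p_i}\wr S_{n/p_i}$ and $S_{n/p_i}\wr S_{p_i}$. Hence $\delta$ has at least three
imprimitive components.

There are $(\frac12+o(1))(n/Q)^2$ triples of positive integers in
$K_2\times K_3\times K_4$ with sum $n$. Only $O(c)(n/Q)^2$ of them have a term outside
$X$, or a first term divisible by some $p_i$ with $i\ge4$. The others give coprime
types which belong to no intransitive component. By Lemma \ref{count} i), one of
these belongs to no imprimitive group. So $\delta$ also has a primitive component
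(possibly $A_n$), and $\tau\ge4$.
\end{proof}

\begin{prop}\label{case2}
If $\bar A=O(c)$, then $m_1\ge m_2$ and $\gamma(S_n)\ge g_3(n)-o(n)$.
\end{prop}

\begin{proof}
From $\bar L_i\ge0$ we get $\bar D_i\ge1-O(c)$ for $i=1,2,3$. Hence
$\Delta\ge(m_2-m)(1-O(c))$, and Lemma \ref{small} forces $m=m_2\le m_1$. This means
that $(d_1-2)(d_2-2)\ge2d_3+4$, so $d_1\ge6$ and $d_3\ge12$. Then
$m\le d_1+2d_3\le\frac5{12}d_1d_3$ and $\kappa_B\ge d_1d_3/12$. Therefore every value
of $B$ is $O(c)$, and by \eqref{BCA} we have $f=O(c)$ on every simple class. Lemma
\ref{main} ii), applied to $J_2$, now gives $\Gamma=0$.

Let $(K_1,K_2,K_3,K_4)$ be one of $I_1,I_2,I_3$, and put $D=f(K_1+K_2)$. We claim
that
\begin{equation}\label{double}
f(K_1)+f(K_2)\ge\tfrac12(1-D)-o(1).
\end{equation}
By Lemma \ref{count} i), for all but $o(n)$ integers $a$ there are at most $n^{3/2}$
exceptional quadruples with $x_1+x_2=a$. The two classes $\pm(K_1+K_2)$ contain
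$(1-D)n/Q$ elements of $X\cap(0,n/2)$. So, unless $D=1-o(1)$, one of these elements
$a$ has the property just stated and satisfies $a\ge\frac12(1-D)n-o(n)$. After
negating the configuration if necessary, $a\in K_1+K_2$.

Suppose that $a=x+y$ with $x\in K_1\cap X$ and $y\in K_2\cap X$. There are at least
$n/(2Q)-1$ integers $z\in K_3\cap(0,n-a)$. For all but $O(c)n/Q$ of them, the
quadruple $(x,y,z,n-a-z)$ is coprime and has all its cuts in $X$, and is therefore
exceptional. It follows that there are only $o(n)$ such pairs $(x,y)$. So for all but
$o(n)$ of the integers $x\in K_1\cap(0,a)$, one of $x$ and $a-x$ is outside $X$. Thus
$f(K_1)+f(K_2)\ge a/n-o(1)$, which proves \eqref{double}.

Averaging \eqref{double}, we find that $\bar B$, $\bar A$ and $\bar C$ are at least
$\frac12(1-\bar D_i)-o(1)$ for $i=1,2,3$ respectively. Since every $d_i$ is at least
$4$,
\[
\frac{d_1d_3}2\bar B+\frac{d_1d_2}2\bar A+\frac{d_2d_3}2\bar C
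\ge\sum_{i=1}^3d_i(1-\bar D_i)-o(1).
\]
Recall that $f(0)=1-o(1)$. Now \eqref{sum1} gives $\sum_Kf(K)\ge\phi(Q)+m_2+1-o(1)$,
and \eqref{size} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B ii) and iii)]
By Lemma \ref{dichotomy}, one of Propositions \ref{case1} and \ref{case2} applies.
Together with Theorem A, either of them gives ii). If $m_1<m_2$ only the first can
apply, and it gives iii).
\end{proof}

\section{The range of validity of the formula}

\begin{proof}[Proof of Corollary C]
The integers whose two smallest prime divisors are $p_1,p_2$ form a union
$\mathcal N$ of residue classes modulo the product of the primes up to $p_2$. With
respect to density in $\mathcal N$, the conditions $\ell\mid n$ for primes $\ell>p_2$
are independent and have probability $1/\ell$. By Mertens' theorem, the
$n\in\mathcal N$ with a prime divisor in $(p_2,p_1p_2]$ have relative density
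$O(\log p_1/\log p_2)$. Sort the remaining $n$ with $\nu(n)\ge3$ into sets
$\mathcal N(p_3)$ according to $p_3$. Since $\prod_\ell(1-1/\ell)=0$, finitely many of
these sets account for all but an arbitrarily small part of the remaining density.

On $\mathcal N(p_3)$ we have $p_3>p_1p_2$. So $m_1<m_2$, the value $g_3(n)$ is the one
displayed in the corollary, and \eqref{hyp} holds whenever $\lambda\le c/(2p_3)$. The
mean value of $\lambda$ on $\mathcal N(p_3)$ is
$\sum_{\ell>p_3}\ell^{-2}=O(1/(p_3\log p_3))$. By Markov's inequality, \eqref{hyp}
fails on a subset of upper relative density $O(1/\log p_3)$. Theorem B iii) applies
to all but finitely many of the other elements of $\mathcal N(p_3)$. For the last
assertion, take $p_1=3$ and $p_2$ large.
\end{proof}

\begin{rem}\label{sharp}
For odd $n$, \cite[Proposition 5.14]{BS} gives
$\gamma(S_n)\le\frac14(n+\phi(n))+o(n)$. Let $x$ be large, and let $n$ have exactly
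nine prime divisors, with $p_1,p_2\sim x$ and $p_3,\dots,p_9\sim2x$. Then, as
$x\to\infty$,
\[
\frac{n+\phi(n)}{4n}=\frac12-\frac{11+o(1)}{8x},\qquad
\frac{g_3(n)}n\ge\frac{\phi(Q)}{2Q}=\frac12-\frac{10+o(1)}{8x},
\]
while $\lambda\sim12(p_3-p_2)/p_3^2$. Fixing a large $x$ and letting $n\to\infty$
shows that Theorem B ii) is false for every $c>12$.
\end{rem}

\end{document}
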